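\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathptmx}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the Leuzzi-Parisi formula\\ for the $K$-sat model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panchenko proved that, in the $K$-sat model with $\alpha N$ clauses on $N$ variables, the expected optimum per variable is determined, up to an error $O(\alpha^{1/3})$, by the expected maximum of a mixed $p$-spin Hamiltonian. We give a short elementary proof, in which the clauses are exchanged one at a time for copies of this Hamiltonian and each exchange is controlled by Jensen's inequality. The same estimate also reduces the error to $O((1+\alpha/2^K)^{1/4})$, uniformly in $N$ and $K$.
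\end{abstract}

\section{Introduction}

Fix integers $K\geq 2$ and $N\geq 1$ and a number $\alpha>0$, and let $\Sigma_N=\{-1,+1\}^N$. For $j\geq 1$, the $j$th random clause is encoded by the function
\begin{equation}
\theta_j(\sigma)=\prod_{k\leq K}\frac{1+\eps_{j,k}\sigma_{i_{j,k}}}{2},\qquad \sigma\in\Sigma_N,
\label{clause}
\end{equation}
which equals $1$ if $\sigma$ violates the clause and $0$ otherwise. Here the indices $i_{j,k}$ are uniform on $\{1,\ldots,N\}$, the signs $\eps_{j,k}$ are uniform on $\{-1,+1\}$, and all of them are independent. The number of clauses $\pi$ is Poisson with mean $\alpha N$, independent of everything else. The $K$-sat Hamiltonian and its normalized maximum are
\begin{equation}
H_\alpha(\sigma)=-\sum_{j\leq\pi}\theta_j(\sigma),\qquad
M_{N,\alpha}=\frac1N\max_\sigma H_\alpha(\sigma),
\end{equation}
so that $-NM_{N,\alpha}$ counts the clauses violated by the best assignment.

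For large $K$, formulas stop being satisfiable at a density close to $2^K\log 2$, see \cite{DSS}. Far above this density, the best assignment violates about $\alpha N/2^K$ clauses, as a fixed assignment does, and gains only a term of order $\sqrt{\alpha}N$, see \cite{CGHS}. Leuzzi and Parisi \cite{LP} computed this gain by the replica method. It is described by the mixed $p$-spin Hamiltonian
\begin{equation}
H(\sigma)=\sum_{p=1}^K\binom{K}{p}^{1/2}N^{-(p-1)/2}
\sum_{1\leq i_1,\ldots,i_p\leq N}g_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}
\end{equation}
with i.i.d.\ standard Gaussian coefficients. Its covariance is
\begin{equation}
\e H(\sigma^1)H(\sigma^2)=N\xi(R_{1,2}),\qquad
\xi(r)=(1+r)^K-1,\qquad
R_{1,2}=\frac1N\sum_{i\leq N}\sigma_i^1\sigma_i^2.
\label{cov}
\end{equation}
Set $M_N=N^{-1}\max_\sigma H(\sigma)$, and define the remainder $R(\alpha)$ by
\begin{equation}
\e M_{N,\alpha}=-\frac{\alpha}{2^K}+\frac{\sqrt{\alpha}}{2^K}\,\e M_N+R(\alpha).
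\label{main}
\end{equation}
We will give a new proof of the following theorem of Panchenko \cite{P}.

\begin{theorem}\label{Th1}
There is an absolute constant $L$ such that $|R(\alpha)|\leq L\alpha^{1/3}$ for all $N\geq 1$, $K\geq 2$ and $\alpha\geq 1$.
\end{theorem}

The proof in \cite{P} adapts the work of Dembo, Montanari and Sen \cite{DMS} on extremal cuts, and it was extended to other constraints in \cite{JMSS}. It differentiates the free energy along the Guerra-Toninelli interpolation \cite{GT} by Gaussian and Poisson integration by parts, expands the result in a series of multi-overlaps, and tunes two temperatures so that the overlap terms cancel. None of these steps is needed below. The only computation specific to $K$-sat is the covariance of one clause, and the free energy is never differentiated.

We use the replacement method of Lindeberg \cite{L}. Its application to free energies and ground states is due to Chatterjee \cite{C}, and it was applied to sparse models by Korada and Montanari \cite{KM} and by Sen \cite{Sen}, whose work is the closest to ours in method. These authors replace scalar couplings and bound third derivatives of the free energy. We replace a whole clause by a whole copy of $H$. Gaussian comparison for sums of random vectors is also well known, see \cite{CCK, Sun}. However, the direct bound on the Taylor remainder involves the third power of the supremum norm of the Gaussian summand, which would cost a factor $N^{3/2}$ here. Our simplification is to center the summand with respect to the Gibbs measure. Jensen's inequality then traps the increment of the free energy between two Gibbs averages, see (\ref{sandwich}), and only one-dimensional distributions have to be considered.

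The limit of $\e M_N$ is given by the Parisi formula \cite{TPF, PPF} in the zero temperature form of Auffinger and Chen \cite{AC}, and this is what makes (\ref{main}) explicit. That formula plays no role in the proof of Theorem \ref{Th1}, which occupies Section 2. In Section 3 we show that a few more lines improve the exponent $1/3$ to $1/4$.

\section{Proof of the main result}

We write $L$ for absolute constants that may change from line to line. Let
$$
X_j(\sigma)=\frac{1}{2^K}-\theta_j(\sigma),\qquad X=X_1,\qquad G(\sigma)=\frac{H(\sigma)}{2^K\sqrt N}.
$$
The $K$ factors in (\ref{clause}) are independent, so $\e\theta_j(\sigma)=2^{-K}$ and $\e\theta_j(\sigma^1)\theta_j(\sigma^2)=4^{-K}(1+R_{1,2})^K$. Hence $X$ and $G$ are both centered and have the same covariance $4^{-K}\xi(R_{1,2})$. For a function $x\colon\Sigma_N\to\Reals$, let $F(x)=\log\sum_\sigma e^{x(\sigma)}$, so that
\begin{equation}
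\max_\sigma x(\sigma)\leq F(x)\leq \max_\sigma x(\sigma)+N\log 2.
\label{soft}
\end{equation}
Adding a small multiple of $X$ or of $G$ has the same average effect on $F$, up to third order.

\begin{lemma}\label{Lem1}
For every $x\colon\Sigma_N\to\Reals$ there is $V(x)\in[0,1]$ such that, for both $Z=X$ and $Z=G$ and all $\delta\in(0,1]$,
$$
\Bigl|\e F(x+\delta Z)-F(x)-\frac{\delta^2}{2}V(x)\Bigr|\leq L\delta^3V(x).
$$
\end{lemma}

\begin{proof}
Let $\la\,\cdot\,\ra$ be the average over $\sigma$ with the nonrandom weights $e^{x(\sigma)-F(x)}$, and let $Y(\sigma)=Z(\sigma)-\la Z\ra$. Since $\e\la Z\ra=0$,
$$
\e F(x+\delta Z)-F(x)=\e\log\la e^{\delta Y}\ra.
$$
Since $\la Y\ra=0$, we have $\la e^{\delta Y}\ra=\la e^{\delta Y}-\delta Y\ra$. Jensen's inequality and $\log u\leq u-1$ therefore give
\begin{equation}
\bigl\la\log(e^{\delta Y}-\delta Y)\bigr\ra\leq\log\la e^{\delta Y}\ra\leq\bigl\la e^{\delta Y}-\delta Y-1\bigr\ra.
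\label{sandwich}
\end{equation}
Both $\log(e^y-y)$ and $e^y-y-1$ are within $L|y|^3e^{|y|}$ of $y^2/2$. For $|y|\leq 1$ this is Taylor's formula, and for $|y|\geq 1$ it holds because all three functions take values in $[0,e^{|y|}]$. Thus
\begin{equation}
\Bigl|\e\log\la e^{\delta Y}\ra-\frac{\delta^2}{2}\la\e Y^2\ra\Bigr|\leq L\delta^3\bigl\la\e|Y|^3e^{|Y|}\bigr\ra.
\label{third}
\end{equation}
The variance $v(\sigma)=\e Y(\sigma)^2$ depends only on the covariance of $Z$, so it is the same for $X$ and $G$. If $Z=X$ then $|Y|=|\theta_1-\la\theta_1\ra|\leq 1$, and in particular $v\leq 1$. If $Z=G$ then $Y(\sigma)$ is a centered Gaussian variable with variance $v(\sigma)\leq 1$. In both cases $\e|Y|^3e^{|Y|}\leq Lv$ at every $\sigma$, and (\ref{third}) proves the claim with $V(x)=\la v\ra$.
\end{proof}

Now let $G_1,G_2,\ldots$ be independent copies of $G$, independent of the clauses. In the sum $X_1+\cdots+X_m$, replace the terms $X_j$ by $G_j$ one at a time. At each step, condition on the other $m-1$ terms and apply Lemma \ref{Lem1} with $x$ equal to $\delta$ times their sum. Since $G_1+\cdots+G_m$ has the law of $\sqrt m\,G$, we obtain
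$$
\Bigl|\e F\Bigl(\delta\sum_{j\leq m}X_j\Bigr)-\e F\bigl(\delta\sqrt m\,G\bigr)\Bigr|\leq Lm\delta^3.
$$
Average this over $m=\pi$, use (\ref{soft}) and divide by $\delta N$. The result is
\begin{equation}
|A-B|\leq\frac{1}{\delta}+L\alpha\delta^2,
\label{AB}
\end{equation}
where
$$
A=\frac1N\e\max_\sigma\sum_{j\leq\pi}X_j(\sigma)=\e M_{N,\alpha}+\frac{\alpha}{2^K},
\qquad
B=\frac{\e\sqrt\pi}{N}\,\e\max_\sigma G(\sigma)=\frac{\e\sqrt{\pi}}{\sqrt N}\,\frac{\e M_N}{2^K}.
$$

It remains to replace $\e\sqrt\pi$ by $\sqrt{\alpha N}$. We have $\e|\sqrt\pi-\sqrt{\alpha N}|\leq\e|\pi-\alpha N|/\sqrt{\alpha N}\leq 1$. Also, the expected maximum of $n$ centered Gaussian variables with variance $s^2$ lies between $0$ and $s\sqrt{2\log n}$, so
\begin{equation}
0\leq\frac{\e M_N}{2^K}\leq\sqrt{\frac{2}{2^K}}\leq 1.
\label{gmax}
\end{equation}
Hence $B$ is within $1$ of $\sqrt\alpha\,\e M_N/2^K$, which gives
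\begin{equation}
|R(\alpha)|\leq|A-B|+1.
\label{RAB}
\end{equation}
Theorem \ref{Th1} follows from (\ref{AB}) and (\ref{RAB}) with $\delta=\alpha^{-1/3}$. \qed

\section{Some comments}

The proof above used Lemma \ref{Lem1} only with the error bounded by $L\delta^3$. In fact the error is proportional to the main term, so it can be absorbed by a small change of $\delta$. This gives a sharper result.

\begin{theorem}\label{Th2}
There is an absolute constant $L$ such that $|R(\alpha)|\leq L(1+\alpha/2^K)^{1/4}$ for all $N\geq1$, $K\geq 2$ and $\alpha>0$.
\end{theorem}

\begin{proof}
Let $c\geq 1$ be a constant for which Lemma \ref{Lem1} holds. Take $0<\delta\leq 1/(9c)$ and $\gamma=\delta(1+9c\delta)$, so that $\gamma\leq2\delta\leq 1$. Then
$$
\frac{\gamma^2-\delta^2}{2}\geq\delta(\gamma-\delta)=9c\delta^3\geq c(\delta^3+\gamma^3),
$$
and Lemma \ref{Lem1} shows that, for every $x$,
$$
\e F(x+\delta X)\leq\e F(x+\gamma G),\qquad \e F(x+\delta G)\leq\e F(x+\gamma X).
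$$
Replacing the terms one at a time, averaging over $\pi$ and using (\ref{soft}) as before, we get $\delta A\leq\gamma B+1$ and $\delta B\leq\gamma A+1$. Therefore
$$
|A-B|\leq 9c\delta\min(A,B)+\frac1\delta.
$$
Put $a=\alpha/2^K$. By (\ref{gmax}) and $\e\sqrt\pi\leq\sqrt{\alpha N}$, we have $B\leq\sqrt{2a}$. It remains to take $\delta=(1+a)^{-1/4}/(9c)$ and use (\ref{RAB}).
\end{proof}

Bounding the third order term of $F$ by the second order term is familiar in optimization as generalized self-concordance, see \cite{Bach}. Errors with the exponent $1/4$ appear in Talagrand's comparison of Gaussian and Bernoulli averages \cite{TGB}, and in Tropp's one-sided comparison theorem for sums of random matrices \cite{Tropp}, which is also proved by Lindeberg's method. The latter, applied to diagonal matrices, does not give the upper bound in Theorem \ref{Th2}, because its error contains a variance term as large as the correction term in (\ref{main}).

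That correction term is of order $\sqrt a$, uniformly in $N$ and $K$. The upper bound is (\ref{gmax}). For the lower bound, note that $\xi(1)-\xi(r)\geq 2^{K-1}(1-r)$ on $[-1,1]$. The increments of $H$ therefore have variances at least those of the linear process $2^{(K-1)/2}\sum_i g_i\sigma_i$, and the Sudakov-Fernique inequality gives $\e M_N\geq 2^{(K-1)/2}\,\e|g_1|\geq 2^{K/2}/2$. By Theorem \ref{Th2}, the remainder is small compared with the correction term as soon as $\alpha$ is a large multiple of $2^K$, which is the scale of the satisfiability threshold. We do not know the true order of $R(\alpha)$ when $N$ is large.

Our argument sees only the covariance of a clause, so it cannot determine the limit of $\e M_{N,\alpha}$ at a fixed density. For recent work on that much harder problem, see \cite{PMP, PSAT}.

\begin{thebibliography}{99}

\bibitem{AC} Auffinger, A., Chen, W.-K.: Parisi formula for the ground state energy in the mixed $p$-spin model. Ann. Probab. 45, 4617--4631 (2017)

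\bibitem{Bach} Bach, F.: Self-concordant analysis for logistic regression. Electron. J. Stat. 4, 384--414 (2010)

\bibitem{C} Chatterjee, S.: A simple invariance theorem. arXiv:math/0508213 (2005)

\bibitem{CCK} Chernozhukov, V., Chetverikov, D., Kato, K.: Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. Ann. Statist. 41, 2786--2819 (2013)

\bibitem{CGHS} Coppersmith, D., Gamarnik, D., Hajiaghayi, M., Sorkin, G. B.: Random MAX SAT, random MAX CUT, and their phase transitions. Random Structures Algorithms 24, 502--545 (2004)

\bibitem{DMS} Dembo, A., Montanari, A., Sen, S.: Extremal cuts of sparse random graphs. Ann. Probab. 45, 1190--1217 (2017)

\bibitem{DSS} Ding, J., Sly, A., Sun, N.: Proof of the satisfiability conjecture for large $k$. Ann. of Math. 196, 1--388 (2022)

\bibitem{GT} Guerra, F., Toninelli, F. L.: The high temperature region of the Viana-Bray diluted spin glass model. J. Stat. Phys. 115, 531--555 (2004)

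\bibitem{JMSS} Jones, C., Marwaha, K., Sandhu, J. S., Shi, J.: Random Max-CSPs inherit algorithmic hardness from spin glasses. arXiv:2210.03006 (2022)

\bibitem{KM} Korada, S. B., Montanari, A.: Applications of Lindeberg principle in communications and statistical learning. arXiv:1004.0557 (2010)

\bibitem{LP} Leuzzi, L., Parisi, G.: The $K$-SAT problem in a simple limit. J. Stat. Phys. 103, 679--695 (2001)

\bibitem{L} Lindeberg, J. W.: Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. Math. Z. 15, 211--225 (1922)

\bibitem{PPF} Panchenko, D.: The Parisi formula for mixed $p$-spin models. Ann. Probab. 42, 946--958 (2014)

\bibitem{P} Panchenko, D.: On the $K$-sat model with large number of clauses. arXiv:1608.06256 (2016)

\bibitem{PMP} Panchenko, D.: The M\'ezard-Parisi formula. arXiv:2610.39545 (2026)

\bibitem{PSAT} Panchenko, D.: The satisfiability threshold for random $K$-SAT and the zero-temperature M\'ezard-Parisi formula. arXiv:2611.35973 (2026)

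\bibitem{Sen} Sen, S.: Optimization on sparse random hypergraphs and spin glasses. arXiv:1606.02365 (2016)

\bibitem{Sun} Sun, Q.: Gaussian approximations for maxima of random vectors under $(2+\iota)$-th moments. arXiv:1905.11014 (2019)

\bibitem{TGB} Talagrand, M.: Gaussian averages, Bernoulli averages, and Gibbs' measures. Random Structures Algorithms 21, 197--204 (2002)

\bibitem{TPF} Talagrand, M.: The Parisi formula. Ann. of Math. 163, 221--263 (2006)

\bibitem{Tropp} Tropp, J. A.: Comparison theorems for the extreme eigenvalues of a random symmetric matrix. arXiv:2603.04365 (2026)

\end{thebibliography}

\end{document}
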